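\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\introname}{}
\newtheorem*{introinner}{\introname}
\newenvironment{introstatement}[1]{\renewcommand{\introname}{#1}\begin{introinner}}{\end{introinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sF}{\mathscr{F}}
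\newcommand{\sA}{\mathscr{A}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\iw}{\mathrm{Iw}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cga}[1]{\Fp[\![#1]\!]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tens}{Tens}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\setlist[enumerate]{label=\textit{\roman*}\textup{)}}

\title{A non-abelian Iwasawa formula for arbitrary $\ZZ_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23, 11R37; Secondary 20E18, 20F40}
\keywords{Non-abelian Iwasawa theory, class field towers, Zassenhaus filtration, Hilbert series, $\mu$-invariant}

\begin{document}

\begin{abstract}
We prove an exact Iwasawa formula for the Galois groups of the $p$-class field towers of the layers of a $\ZZ_p$-extension of a number field, with no assumption on the $\mu$-invariant. Each coefficient of the reciprocal of the Hilbert series of the $n$th group is eventually an affine function of $p^n$. Consequently, the dimension of every Zassenhaus quotient is eventually a polynomial in $p^n$; for positive $\mu$-invariant, only the leading terms were known. The main step is to show that, in any given range of degrees, all relations disappear over one finite unramified extension which does not depend on the layer.

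We deduce a complete asymptotic expansion for the exponential growth rates of these groups. We also show that, for general finitely presented pro-$p$ groups, there is no such formula for the lower central series.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to extend Iwasawa's class number formula from class groups to class field towers, along an arbitrary $\ZZ_p$-extension. We begin with some notation. Let $p$ be a prime, let $K$ be a number field and let $K_\infty/K$ be a $\ZZ_p$-extension, with Galois group $\Gamma$ and layers $K_n$. Write $G_n$ for the Galois group of the maximal unramified pro-$p$ extension of $K_n$. Its abelianization is the $p$-Sylow subgroup of the class group of $K_n$, and $X=\varprojlim G_n^{\mathrm{ab}}$ is the usual Iwasawa module. The model for what follows is the classical

\begin{theorem*}[Iwasawa \cite{Iwa59}]
For suitable integers $\mu_\iw,\lambda_\iw,\nu_\iw$ one has
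\[
\lvert G_n^{\mathrm{ab}}\rvert=p^{\mu_\iw p^n+\lambda_\iw n+\nu_\iw}\qquad\text{ for all }n\gg 0.
\]
\end{theorem*}

The problem of finding such exact formul\ae\ for the nilpotent quotients of $G_n$ was raised by Ozaki, and lies at the origin of his non-abelian Iwasawa theory (see~\cite{Oza07,Oza17}). He obtained them for the lower central series when $\mu_\iw=0$. In that case $\varprojlim G_n$ is finitely generated, so its nilpotent quotients are $p$-adic Lie groups. But $\mu_\iw$ can be positive, for every $p$ (see~\cite{Iwa73}). The only exact formula that we know of in this case is again due to Ozaki; it concerns the second lower central quotient, and requires strong assumptions on $X$.

The case $\mu_\iw>0$ was recently taken up by Ray in~\cite{Ray26}, who used the filtrations of Golod--Shafarevich theory. Let $\mathfrak{I}_n$ be the augmentation ideal of $\cga{G_n}$, let $D_m(G_n)=G_n\cap(1+\mathfrak{I}_n^m)$ be the Zassenhaus filtration, and put
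\[
c_{m,n}=\dim_{\Fp}\mathfrak{I}_n^m/\mathfrak{I}_n^{m+1},\qquad a_{m,n}=\dim_{\Fp}D_m(G_n)/D_{m+1}(G_n),\qquad H_n(t)=\sum_{m\geq 0}c_{m,n}t^m .
\]
Let $\delta$ be the rank of $X/pX$ over $\cga{\Gamma}$, which is positive exactly when $\mu_\iw$ is. For odd $p$ and $\delta>0$, Ray proved that
\begin{equation}\label{eq:ray}
c_{m,n}=\delta^mp^{mn}+O\bigl(p^{(m-1)n}\bigr)\qquad\text{ and }\qquad a_{m,n}=\frac{\delta^m}{m}p^{mn}+O\bigl(p^{(m-1)n}\bigr).
\end{equation}
These main terms are those of a free pro-$p$ group. The relations of $G_n$ only affect the terms of lower order, which are left undetermined in~\cite{Ray26}. Our main result describes all of them.

\begin{introstatement}{Theorem~\ref{thm:formula}}
There are power series $\mu(t)\in t\ZZ[\![t]\!]$ and $\nu(t)\in 1+t\ZZ[\![t]\!]$ such that, for every $c\geq 1$,
\[
\frac{1}{H_n(t)}\equiv\nu(t)-\mu(t)\,p^n\pmod{t^{c+1}}\qquad\text{ for all }n\gg 0 .
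\]
The coefficient of $t$ in $\mu(t)$ is $\delta$, and $\mu(t)=0$ if $\delta=0$.
\end{introstatement}

\begin{introstatement}{Corollary~\ref{cor:polynomial}}
For every $m\geq 1$, both $c_{m,n}$ and $a_{m,n}$ are given, for $n\gg0$, by polynomials in $p^n$ of degree at most $m$. In particular, there is $P_m\in\QQ[x]$ such that
\[
\lvert G_n/D_{m+1}(G_n)\rvert=p^{P_m(p^n)}\qquad\text{ for all }n\gg 0.
\]
\end{introstatement}

To see where the difficulty lies, recall that Iwasawa's proof has two ingredients: the structure theorem for finitely generated $\ZZ_p[\![\Gamma]\!]$-modules, and the descent from $X$ to the finite layers. Both run into trouble here. If $\delta>0$ and $m\geq 2$, the $m$th graded piece of the Zassenhaus filtration has size about $p^{mn}$, so it cannot be controlled by a finitely generated module. Moreover, descending to $K_n$ imposes new relations, which come from the inertia groups and vary with $n$. There are few of them, but one relation of degree $k$ changes $c_{m,n}$ by about $p^{(m-k)n}$. Hence an error which is bounded in one degree becomes unbounded in the next one, and nothing short of exact control suffices.

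Our approach is to remove the relations rather than to count their consequences. Put $G=\varprojlim G_n$. An open subgroup $N\subseteq G$ corresponds to a finite unramified extension of $K_\infty$. Its image $N_n\subseteq G_n$ inherits a filtration from $G_n$, and we denote by $U(N_n)$ the graded algebra associated with $\cga{N_n}$.

\begin{introstatement}{Theorem~\ref{thm:free}}
For every $c\geq 1$ there is an open subgroup $N\subseteq G$ such that, for all $n\gg 0$, the algebra $U(N_n)$ is free in degrees at most $c$.
\end{introstatement}

The point is that $N$ does not depend on $n$, although the number of relations to be removed may grow like $p^n$. The proof is by induction on $c$, and its algebraic core is Proposition~\ref{prop:elimination}. There, the relations coming from inertia are traded for free generators, until the remaining relations of degree $c$ all come from a single finitely generated $\cga{\Gamma}$-module. A Noetherian argument then shows that they become linear over a fixed finite extension.

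Since Theorem~\ref{thm:free} is available for every $c$, it also gives information on the whole group $G_n$. Let $\rho(G_n)=\limsup_m c_{m,n}^{1/m}$ be its exponential growth rate, which was studied in~\cite{BKR24} and shown in~\cite{Ray26} to be $\delta p^n+O(1)$ when $\delta>0$.

\begin{introstatement}{Theorem~\ref{thm:growth}}
Suppose that $\delta>0$. There are $\kappa_0,\kappa_1,\ldots\in\QQ$ such that, for every $r\geq 0$,
\[
\rho(G_n)=\delta p^n+\kappa_0+\kappa_1p^{-n}+\dots+\kappa_rp^{-rn}+O\bigl(p^{-(r+1)n}\bigr).
\]
\end{introstatement}

Our proofs apply to every finitely presented pro-$p$ group mapping onto $\ZZ_p$. In this generality the choice of the filtration matters: Proposition~\ref{prop:lower_central} shows that, for $p\geq5$, the order of the third lower central quotient need not obey any formula which is polynomial in $p^n$ and $n$. We do not know whether this failure occurs for number fields. A closer comparison with~\cite{Ray26} can be found in Remark~\ref{rmk:ray}, and one with~\cite{Oza07} in Remark~\ref{rmk:ozaki}.

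\section{Algebraic preliminaries}\label{sec:algebra}
\subsection{Graded algebras: notation and generalities}\label{subsec:generalities}
By a graded algebra we mean an associative $\Fp$-algebra $U=\bigoplus_{k\geq 0}U_k$ with $U_0=\Fp$ and all $U_k$ finite-dimensional. We write $U_+$ for its augmentation ideal and $W(U)=U_+/U_+^2$ for the space of indecomposables. The Hilbert series of $U$ and of $W(U)$ are denoted by $h_U(t)$ and $w_U(t)$. A graded section of $U_+\to W(U)$ gives a surjection $\Tens(W(U))\to U$ from the tensor algebra.

\begin{definition}\label{def:cfree}
We say that $U$ is \emph{$c$-free}, or free in degrees at most $c$, if this surjection is bijective in degrees at most $c$. In this case
\begin{equation}\label{eq:free_series}
h_U(t)^{-1}\equiv 1-w_U(t)\pmod{t^{c+1}}.
\end{equation}
\end{definition}

Every graded algebra is $1$-free. We shall use the following standard version of Hopf's formula.

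\begin{lemma}\label{lemma:hopf}
Let $S$ be a graded tensor algebra and let $\fr\subseteq\fj\subseteq S_+$ be homogeneous ideals. Put $U=S/\fr$ and $\overline{U}=S/\fj$. Then
\[
\Tor_2^U(\overline{U},\overline{U})\cong(\fr\cap\fj^2)/(\fj\fr+\fr\fj).
\]
In particular, a graded algebra $U$ is $c$-free if and only if $\Tor_2^U(\Fp,\Fp)$ vanishes in degrees at most $c$.
\end{lemma}
\begin{proof}
By dimension shifting, the left-hand side is the kernel of $(\fj/\fr)\otimes_U(\fj/\fr)\to\fj/\fr$. As $\fj$ is a free right $S$-module, we have $\fj\otimes_S\fj=\fj^2$, so the source is $\fj^2/(\fj\fr+\fr\fj)$. For the last statement take $S=\Tens(W(U))$ and $\fj=S_+$. Then $\fr\subseteq\fj^2$, and $\fr/(\fj\fr+\fr\fj)$ starts in the same degree as $\fr$.
\end{proof}

The bar complex shows that these $\Tor$ groups, in degrees at most $c$, only depend on the map $U\to\overline{U}$ in degrees at most $c$.

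Let now $H$ be a finitely generated pro-$p$ group, let $\mathfrak{I}\subseteq\cga{H}$ be the augmentation ideal, and put $D_k=D_k(H)=H\cap(1+\mathfrak{I}^k)$. For an open subgroup $N\subseteq H$ we always use the filtration \emph{induced from $H$}, and we set
\[
\Fil^k\cga{N}=\cga{N}\cap\mathfrak{I}^k,\qquad U(N)=\gr\cga{N},\qquad L(N)=\bigoplus_{k\geq1}(N\cap D_k)/(N\cap D_{k+1}).
\]
By the theorem of Jennings and Quillen (see~\cite{Jen41,Qui68} or~\cite[Chapter~12]{DDMS99}), $L(H)$ is a restricted Lie algebra and $U(H)$ is its restricted enveloping algebra. It follows that $U(N)$ is the restricted enveloping algebra of the subalgebra $L(N)$. Indeed, $U(N)$ contains this enveloping algebra. When $H$ is finite both have dimension $\lvert N\rvert$, and the general case follows by passing to the quotients $H/D_k$.

Thus $W(U(N))$ is the quotient of $L(N)$ by brackets and $p$th powers. By the Poincar\'e--Birkhoff--Witt theorem,
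\begin{equation}\label{eq:jennings}
h_{U(N)}(t)=\prod_{k\geq 1}\bigl(1+t^k+\dots+t^{(p-1)k}\bigr)^{\dim L(N)_k},
\end{equation}
and $U(N)$ is free of rank $(N:N')$ over $U(N')$ whenever $N'\subseteq N$ is open. In particular,
\begin{equation}\label{eq:b}
h_{U(H)}(t)=b(t)\,h_{U(N)}(t),\qquad\text{ where }\qquad b(t)=\prod_{k\geq 1}\bigl(1+t^k+\dots+t^{(p-1)k}\bigr)^{\beta_k}
\end{equation}
and $p^{\beta_k}=(ND_k:ND_{k+1})$. The polynomial $b(t)$ is the Hilbert series of $\Fp\otimes_{U(N)}U(H)$. We denote Frattini subgroups by $\Phi$.

\begin{lemma}\label{lemma:subgroups}
Let $N'\subseteq N$ be open subgroups of $H$.
\begin{enumerate}
\item\label{pt:inherit} If $U(N)$ is $c$-free, so is $U(N')$.
\item\label{pt:criterion} Suppose that $N'$ is normal in $N$, and let $\overline{U}$ be the restricted enveloping algebra of $L(N)/L(N')$. If $\Tor_2^{U(N)}(\overline{U},\overline{U})$ vanishes in degrees at most $c$, then $U(N')$ is $c$-free.
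\item\label{pt:schreier} The graded space $W(U(N))$ is a subquotient of $\bigl(\Fp\otimes_{U(N)}U(H)\bigr)\otimes H/\Phi(H)$, where $H/\Phi(H)$ has degree $1$. This is compatible with the automorphisms of $H$ which preserve $N$.
\item\label{pt:frattini} Put $M=N/\Phi(N)$ and let $M^k$ be the image of $N\cap D_k$ in $M$. If $U(N)$ is $c$-free, the natural map $W(U(N))_k\to M^k/M^{k+1}$ is bijective for all $k\leq c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $U=U(N)$, $U'=U(N')$ and $C=\Fp\otimes_{U'}U$. Since $U$ is free over $U'$, we have $\Tor^{U'}_i(\Fp,-)=\Tor^U_i(C,-)$ on $U$-modules. The module $C$ is a successive extension of copies of $\Fp$ placed in non-negative degrees, and this gives~\ref{pt:inherit}. In~\ref{pt:criterion} we have $C=\overline{U}$, on which $U'_+$ acts as zero. Hence $\Tor_2^U(\overline{U},\overline{U})=\Tor_2^{U'}(\Fp,\Fp)\otimes\overline{U}$, and we conclude by Lemma~\ref{lemma:hopf}.

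For~\ref{pt:schreier}, put $C=\Fp\otimes_UU(H)$. As above, $W(U)=\Tor_1^{U(H)}(C,\Fp)$, which is a subspace of $C\otimes_{U(H)}U(H)_+$. The latter is a quotient of $C\otimes U(H)_1$, because $U(H)$ is generated by $U(H)_1=H/\Phi(H)$.

For~\ref{pt:frattini}, choose elements $y_i\in N\cap D_{k_i}$ lifting a homogeneous basis of $W(U)$, and give $y_i-1$ the degree $k_i$. Then $\Fil^k\cga{N}$ is topologically spanned by the monomials in the $y_i-1$ of degree at least $k$. Identify $M$ with the augmentation ideal of $\cga{N}$ modulo its square. The image of $\Fil^k$ in $M$ is then spanned by the $y_i$ with $k_i\geq k$, so it equals $M^k$. If $U$ is $c$-free, the monomials of degree at most $c$ form a basis of $\cga{N}/\Fil^{c+1}$, so the $y_i$ with $k_i\leq c$ form a basis of $M/M^{c+1}$.
\end{proof}

\subsection{Free algebras with an action of $\ZZ_p$}\label{subsec:free}
Put $\Omega=\cga{T}$ and $\gamma=1+T$. The letters $q$ and $q_0$ always denote powers of $p$, so that
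\[
\gamma^q-1=T^q\qquad\text{ and }\qquad 1+\gamma+\dots+\gamma^{q-1}=T^{q-1}.
\]
Fix $c\geq 2$ and a graded $\Omega$-module $V=V_1\oplus\dots\oplus V_c$, where each $V_k$ is free of finite rank. Let $\sF(q)$ be the quotient of the graded algebra $\Tens(V/T^qV)$ by all elements of degree greater than $c$, and put
\[
\sF=\varprojlim_q\sF(q)=\bigoplus_{k=0}^c\sF_k,\qquad J(q)=\ker\bigl(\sF\to\sF(q)\bigr),\qquad\Fil^k\sF=\bigoplus_{j\geq k}\sF_j.
\]
The element $\gamma$ acts on these algebras by automorphisms, and $\gamma^q$ acts trivially on $\sF(q)$. So each $\sF_k$ is a compact $\Omega$-module. For $k\geq1$ it is the direct sum of $V_k$ and of the tensors of length at least $2$. We call the two components of an element its \emph{linear} and its \emph{decomposable} part. Every filtered $\Omega$-linear map $V\to\Fil^1\sF$ extends uniquely to compatible filtered endomorphisms of the algebras $\sF(q)$ and $\sF$, and these commute with $\gamma$.

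Choose a homogeneous basis of $V$ and let $k\geq1$. Then $\sF_k$ is a finite direct sum indexed by the words of degree $k$ in this basis. The summand attached to a word of length $\ell$ is $\cga{x_1,\dots,x_\ell}$. On it, $\gamma$ acts as multiplication by $\prod_i(1+x_i)$, and $J(q)$ is the ideal $(x_1^q,\dots,x_\ell^q)$. Replacing the variable $x_\ell$ by $T=\prod_i(1+x_i)-1$, we find
\[
\cga{x_1,\dots,x_\ell}=\Omega[\![x_1,\dots,x_{\ell-1}]\!]\qquad\text{ and }\qquad(x_1^q,\dots,x_\ell^q)=(x_1^q,\dots,x_{\ell-1}^q,T^q).
\]
Taking the coefficient of $x_1^{a_1}\cdots x_{\ell-1}^{a_{\ell-1}}$ in one summand defines an $\Omega$-linear form $\xi\colon\sF_k\to\Omega$. We call it a \emph{coordinate} of \emph{height} $\max_i a_i$, the height being $0$ if $\ell=1$. The coordinates identify $\sF_k$ with a product of copies of $\Omega$, and for $u\in\sF_k$ we have
\begin{equation}\label{eq:coordinates}
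u\in J(q)\iff\xi(u)\in T^q\Omega\text{ for every coordinate $\xi$ of height less than }q.
\end{equation}

\begin{lemma}\label{lemma:coordinates}
\leavevmode
\begin{enumerate}
\item\label{pt:norm} Let $u\in\sF_k$ with $k\geq 1$. If $T^{q-1}u\in J(q)$ for all large $q$, then $u\in T\sF_k$.
\item\label{pt:detect} Let $P\subseteq\sF_c$ be a finitely generated $\Omega$-submodule. There is $q_0$ such that
\[
P\cap\bigl(J(q_0)^2+J(q)\bigr)\subseteq J(q)\qquad\text{ for all }q\geq q_0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In~\ref{pt:norm}, every coordinate of $u$ is divisible by $T$, by~\eqref{eq:coordinates}.

For~\ref{pt:detect}, restrict all coordinates to $P$. They generate a submodule of the Noetherian module $\operatorname{Hom}_\Omega(P,\Omega)$. Choose $q_0$ such that this submodule is generated by the coordinates of height less than $q_0$. In each summand of $\sF_c$, the ideal $J(q_0)^2$ lies in the ideal generated by the $x_i^{q_0}x_j^{q_0}$ with $i<j$, hence in $(x_1^{q_0},\dots,x_{\ell-1}^{q_0})$. So it is killed by all coordinates of height less than $q_0$. If now $u\in P\cap(J(q_0)^2+J(q))$ with $q\geq q_0$, then $\xi(u)\in T^q\Omega$ for these coordinates. By the choice of $q_0$ the same holds for every coordinate, whence $u\in J(q)$.
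\end{proof}

\subsection{Twisted norms and their elimination}\label{subsec:elimination}
For $f\in 1+\Fil^1\sF$, define the twisted norm
\[
\Nm_q(f)=f\cdot\gamma(f)\cdots\gamma^{q-1}(f)\in\sF(q).
\]

\begin{definition}\label{def:system}
Let $P\subseteq\sF_c$ be a finitely generated $\Omega$-submodule, and let $f_1,\dots,f_m\in 1+\Fil^1\sF$. The \emph{system presented by} $(V,P,f_1,\dots,f_m)$ is the collection of algebras
\[
\sA(q)=\sF(q)\big/\bigl(P,\ \Nm_q(f_1)-1,\dots,\Nm_q(f_m)-1\bigr),
\]
endowed with the quotient filtrations.
\end{definition}

For $q\geq q_0$, the image of $\Nm_q(f)$ in $\sF(q_0)$ is $\Nm_{q_0}(f)^{q/q_0}$, so there are natural surjections $\sA(q)\to\sA(q_0)$. Everything in the next section rests on the following statement.

\begin{proposition}\label{prop:elimination}
Let $(\sA(q))_q$ be presented by $(V,P,f_1,\dots,f_m)$, and suppose that $\gr\sA(q)$ is $(c-1)$-free for all large $q$. Put $v(t)=\sum_k\rk_\Omega(V_k)t^k$.
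\begin{enumerate}
\item\label{pt:series} There is $e(t)\in t\ZZ[t]$ such that $h_{\gr\sA(q)}(t)^{-1}\equiv 1+e(t)-q\,v(t)\pmod{t^c}$ for all large $q$.
\item\label{pt:tor} There is $q_0$ such that, for all large $q$, the group $\Tor_2^{\gr\sA(q)}\bigl(\gr\sA(q_0),\gr\sA(q_0)\bigr)$ vanishes in degrees at most $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $k\leq c$ be the largest integer such that all $f_j$ lie in $1+\Fil^k\sF$; thus $k=c$ if $m=0$. Let $\varphi_j\in\sF_k$ be the component of degree $k$ of $f_j$, so that
\begin{equation}\label{eq:leading}
\Nm_q(f_j)\equiv 1+T^{q-1}\varphi_j\pmod{\Fil^{k+1}\sF(q)}.
\end{equation}
We argue by induction on $m$ and, for fixed $m$, by descending induction on $k$.

\medskip\noindent\emph{Case 1: $k=c$.}
By~\eqref{eq:leading}, $\sA(q)$ is the graded quotient of $\sF(q)$ by a subspace $\fr_c$ of degree $c$. So~\ref{pt:series} holds with $e(t)=0$. Moreover, $\fr_c$ is contained in the image of the finitely generated module $P'=P+\sum_j\Omega\varphi_j$. Let $q_0$ be attached to $P'$ by Lemma~\ref{lemma:coordinates}-\ref{pt:detect}, and apply Lemma~\ref{lemma:hopf} to
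\[
S=\Tens(V/T^qV),\qquad U=\sA(q),\qquad\overline{U}=\sA(q_0).
\]
In degrees less than $c$, the ideal $\fr$ is zero and $\fj$ is the image of $J(q_0)$. In degree $c$, therefore, $\fr\cap\fj^2$ lies in the intersection of the images of $P'$ and of $J(q_0)^2$ in $\sF(q)$. This intersection is zero for $q\geq q_0$, which proves~\ref{pt:tor}.

\medskip\noindent\emph{Case 2: $k<c$, and the linear part of every $\varphi_j$ lies in $TV_k$.}
Let $\psi\in\sF_k$ and $u=1+\psi$. In $\sF(q)$ we have
\[
\Nm_q\bigl(uf_j\gamma(u)^{-1}\bigr)=u\,\Nm_q(f_j)\,u^{-1}.
\]
Hence we may replace $f_j$ by $uf_j\gamma(u)^{-1}$ without changing the system, and this replaces $\varphi_j$ by $\varphi_j-T\psi$. We can thus assume that every $\varphi_j$ is decomposable.

Write $\gr\sA(q)=S/\fr$ with $S=\Tens(V/T^qV)$. The ideal $\fr$ is zero in degrees less than $k$. By~\eqref{eq:leading}, the image of $T^{q-1}\varphi_j$ in $S$ lies in $(\fr\cap S_+^2)_k$. By Lemma~\ref{lemma:hopf} this space is $\Tor_2^{\gr\sA(q)}(\Fp,\Fp)_k$, which is zero for large $q$ because $k\leq c-1$. So $T^{q-1}\varphi_j\in J(q)$ for all large $q$, and Lemma~\ref{lemma:coordinates}-\ref{pt:norm} gives $\varphi_j\in T\sF_k$. A second replacement as above makes all $\varphi_j$ vanish. This increases $k$, and we conclude by induction.

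\medskip\noindent\emph{Case 3: $k<c$, and the linear part $y$ of some $\varphi_j$, say of $\varphi_m$, is not in $TV_k$.}
Complete $y$ to a homogeneous $\Omega$-basis of $V$. Consider the endomorphism of $\sF$ which sends $y$ to $f_m-1$ and fixes the other basis vectors. It induces the identity on $W(\gr\sF(q))$, so it is an automorphism of every filtered algebra $\sF(q)$, and of $\sF$. Transporting $P$ and the $f_j$ by its inverse, we may assume that $f_m=1+y$.

Let $\alpha$ be the endomorphism of $\sF$ which fixes the other basis vectors and satisfies
\[
\alpha(1+y)=(1+y)^{-1}\gamma(1+y).
\]
The twisted norm of $\alpha(f_m)$ telescopes, so it equals $1$ in $\sF(q)$. Hence $\alpha$ induces a map $\mathscr{B}(q)\to\sF(q)$, where $\mathscr{B}(q)=\sF(q)/(\Nm_q(f_m)-1)$. For a filtered algebra $\mathscr{B}$, write $\mathscr{B}\langle Z\rangle$ for the algebra obtained by freely adjoining a variable $Z$ of degree $k$, and then dividing by $\Fil^{c+1}$. We claim that $\alpha$, together with $Z\mapsto y$, gives an isomorphism of filtered algebras
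\begin{equation}\label{eq:hnn}
\mathscr{B}(q)\langle Z\rangle\xrightarrow{\ \sim\ }\sF(q).
\end{equation}
Indeed, $\sF(q)$ is the truncated free algebra on the elements $\gamma^iy$ with $0\leq i\leq q-1$, and on the translates of the other basis vectors. The relation $\Nm_q(1+y)=1$ expresses $\gamma^{q-1}y$ as a polynomial without constant term in the remaining $\gamma^iy$. So $\mathscr{B}(q)$ is the truncated free filtered algebra on all these generators except $\gamma^{q-1}y$. The images of $Z$ and of the $\gamma^iy$ with $0\leq i\leq q-2$ have initial forms $y$ and $\gamma^{i+1}y-\gamma^iy$. These form a basis of $(\Omega/T^q)y$, which proves the claim.

Let $(\sA'(q))_q$ be presented by $(V,\alpha(P),\alpha(f_1),\dots,\alpha(f_{m-1}))$. Since $\alpha$ commutes with $\gamma$, \eqref{eq:hnn} yields filtered isomorphisms $\sA(q)\langle Z\rangle\cong\sA'(q)$, which are compatible as $q$ varies. For large $q$, the filtered algebra $\sA(q)/\Fil^c$ is truncated free. So is $\sA'(q)/\Fil^c$, with one more generator of degree $k$. Therefore $\gr\sA'(q)$ is $(c-1)$-free, and
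\[
h_{\gr\sA(q)}(t)^{-1}\equiv h_{\gr\sA'(q)}(t)^{-1}+t^k\pmod{t^c}.
\]
The proposition holds for $\sA'$ by induction on $m$, and~\ref{pt:series} follows for $\sA$. Finally, $Z\mapsto 0$ defines filtered retractions $\sA'(q)\to\sA(q)$, compatible as $q$ varies. So the $\Tor$ group in~\ref{pt:tor} for $\sA$ is a direct summand of the one for $\sA'$, and~\ref{pt:tor} follows as well.
\end{proof}

\section{Class field towers along a $\ZZ_p$-extension}\label{sec:towers}
\subsection{Arithmetic set-up}\label{subsec:setup}
We first isolate the properties of class field towers that we need.

\begin{definition}\label{def:datum}
An \emph{Iwasawa datum} consists of a finitely presented pro-$p$ group $\GG$, an exact sequence
\[
1\longrightarrow G\longrightarrow\GG\longrightarrow\Gamma\longrightarrow 1\qquad\text{ with }\Gamma\cong\ZZ_p,
\]
and non-trivial closed subgroups $I_1,\dots,I_s\subseteq\GG$, with $s\geq 1$, each of which meets $G$ trivially. Let $\GG_n$ be the preimage of $\Gamma^{p^n}$, and let $E_n$ be the closed normal subgroup of $\GG$ generated by the $I_i\cap\GG_n$. The \emph{layers} of the datum are the finitely generated groups $G_n=\GG_n/E_n$.
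\end{definition}

\begin{proposition}\label{prop:arithmetic}
Let $K_\infty/K$ be a $\ZZ_p$-extension of a number field, and let $L_\infty$ be the maximal unramified pro-$p$ extension of $K_\infty$. Choose an inertia group $I_i\subseteq\GG=\Gal(L_\infty/K)$ above each prime which ramifies in $K_\infty/K$. This is an Iwasawa datum, and its layer $G_n$ is the Galois group of the maximal unramified pro-$p$ extension of $K_n$.
\end{proposition}
\begin{proof}
The extension $K_\infty/K$ is ramified at some prime, and only at primes above $p$. The groups $I_i$ meet $G=\Gal(L_\infty/K_\infty)$ trivially. The maximal unramified pro-$p$ extension of $K_n$ lies in $L_\infty$, so it is the fixed field of the group $E_n$ generated by the inertia subgroups of $\GG_n=\Gal(L_\infty/K_n)$.

It remains to see that $\GG$ is finitely presented. By a theorem of Shafarevich, the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $p$ is finitely presented (see~\cite[Chapter~11]{Koc02}). For $v\mid p$, let $\GG_v$ be the Galois group of the maximal pro-$p$ extension of $K_v$. It is finitely generated, and it maps to $\ZZ_p\times\Gamma$, where the first factor is its unramified quotient. The group $\GG$ is obtained from Shafarevich's group by killing the kernels of these finitely many maps. Their images are isomorphic to $\ZZ_p$ or to $\ZZ_p^2$, hence finitely presented. So each kernel is normally generated by finitely many elements.
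\end{proof}

\begin{remark}
For the cyclotomic $\ZZ_p$-extension, the finite presentation of $\GG$ is due to Salle~\cite{Sal08}; see also~\cite{Miz19}. The proof above applies without change if one allows ramification at a fixed finite set of primes not dividing $p$. All our results therefore hold for the corresponding tame Galois groups too.
\end{remark}

From now on we fix an Iwasawa datum. Choose $n_0$ such that every $I_i\cap\GG_{n_0}$ maps onto $\Gamma^{p^{n_0}}$. For $n\geq n_0$ we have $\GG_n=GE_n$, hence $G_n=G/(G\cap E_n)$. Every open normal subgroup of $\GG$ contains $E_n$ for large $n$, so $G=\varprojlim G_n$.

\begin{notation}\label{notation}
Let $N\subseteq G$ be an open subgroup, and choose $n_1\geq n_0$ with $G\cap E_{n_1}\subseteq N$. For $n\geq n_1$ put
\[
q=p^{n-n_1},\qquad N_n=N/(G\cap E_n)\subseteq G_n,\qquad W_{n,k}(N)=W(U(N_n))_k ,
\]
where $U(N_n)$ is formed as in \S\ref{subsec:generalities} with $H=G_n$. For $n'\geq n$, the group $N_{n'}$ is the full preimage of $N_n$, so $N_{n'}\cap D_k(G_{n'})$ maps onto $N_n\cap D_k(G_n)$. We set
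\[
N^{(k)}=\varprojlim_n\bigl(N_n\cap D_k(G_n)\bigr)\subseteq N\qquad\text{ and }\qquad W_k(N)=\varprojlim_nW_{n,k}(N).
\]
By compactness, the maps $N^{(k)}\to W_k(N)\to W_{n,k}(N)$ are surjective. The polynomial $b(t)$ attached to $N_n\subseteq G_n$ in~\eqref{eq:b} does not depend on $n$.

The group $\NN=NE_{n_1}$ is open in $\GG$, hence finitely presented. It equals $N\rtimes\langle\gamma\rangle$, where $\gamma$ is a topological generator of $I_1\cap\GG_{n_1}$. Conjugation by $\gamma$ makes $W_k(N)$ a compact module over $\Omega=\cga{T}$, with $T=\gamma-1$, and $\gamma^q$ acts trivially on $N_n$. Increasing $n_1$ replaces $\Omega$ by a subring over which it is finite. This affects neither finite generation nor torsion-freeness.
\end{notation}

\subsection{Presentations of open subgroups}\label{subsec:presentations}
\begin{lemma}\label{lemma:fg}
For every open subgroup $N\subseteq G$, the $\Omega$-module $\bigoplus_kW_k(N)$ is finitely generated.
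\end{lemma}
\begin{proof}
Since $\GG_{n_1}=G\rtimes\langle\gamma\rangle$ is finitely generated, Nakayama's lemma shows that $G/\Phi(G)$ is generated over $\Omega$ by finitely many elements, say $g$. By Lemma~\ref{lemma:subgroups}-\ref{pt:schreier}, $W(U(N_n))$ is a subquotient of $C_n\otimes G_n/\Phi(G_n)$. Here $C_n$ has Hilbert series $b(t)$, and $\gamma$ acts on it unipotently. So $W_{n,k}(N)$ vanishes for $k>1+\deg b$. As $\Omega$ is a discrete valuation ring, $W_{n,k}(N)$ is generated by $(G:N)g$ elements for all $n$ and $k$. The same then holds for the limit $W_k(N)$.
\end{proof}

\begin{definition}
An open subgroup $N\subseteq G$ is \emph{$c$-free} if $U(N_n)$ is $c$-free for all $n\gg 0$. It is \emph{strongly $c$-free} if, in addition, $W_k(N)$ is a free $\Omega$-module for all $k\leq c$.
\end{definition}

\begin{lemma}\label{lemma:torsion}
Every $c$-free subgroup contains a strongly $c$-free one.
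\end{lemma}
\begin{proof}
Let $N$ be $c$-free; by Lemma~\ref{lemma:subgroups}-\ref{pt:inherit}, so are its open subgroups. Let $k\leq c$ be the least degree in which $W_k(N)$ has torsion. This torsion is finite by Lemma~\ref{lemma:fg}. Fix $n$ so large that it injects into $W_{n,k}(N)$ and that $U(N_n)$ is $c$-free. By Lemma~\ref{lemma:subgroups}-\ref{pt:frattini}, the surjection $N_n\cap D_k(G_n)\to W_{n,k}(N)$ extends to a homomorphism on $N_n$. Let $N'$ be the kernel of the composite $N\to N_n\to W_{n,k}(N)$.

Then $N=N'N^{(k)}$. For $n'\geq n$, the Lie algebras $L(N'_{n'})$ and $L(N_{n'})$ therefore agree in degrees less than $k$, while $L(N'_{n'})_k$ is the kernel of $L(N_{n'})_k\to W_{n,k}(N)$. It follows that $W_j(N')=W_j(N)$ for $j<k$, and that
\[
W_k(N')=\ker\bigl(W_k(N)\to W_{n,k}(N)\bigr)
\]
is torsion-free. After at most $c$ such steps we reach a strongly $c$-free subgroup.
\end{proof}

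We now write down presentations of the groups $N_n$, for an arbitrary open subgroup $N$. For each $k$, choose elements of $N^{(k)}$ whose images form a minimal set of generators of the $\Omega$-module $W_k(N)$, and assign to them the degree $k$. By Lemma~\ref{lemma:fg} we obtain finitely many elements $y_1,\dots,y_a$. The initial forms of their conjugates under $\gamma$ generate every $U(N_n)$. Hence $\gamma,y_1,\dots,y_a$ generate $\NN$.

Write the free pro-$p$ group on these $a+1$ symbols as $F\rtimes\langle\gamma\rangle$, where $F$ is the normal closure of the $y_i$. The kernel of $F\rtimes\langle\gamma\rangle\to\NN$ is normally generated by finitely many elements $r_1,\dots,r_d\in F$. The $\GG$-conjugates of the groups $I_i\cap\GG_{n_1}$ lie in $\NN$ and form finitely many $\NN$-conjugacy classes. We can represent these classes by the groups generated by $\gamma$ and by the images of $f_1\gamma,\dots,f_m\gamma$, for suitable $f_j\in F$. Then $E_n$ is the normal closure in $\NN$ of $\gamma^q$ and of the elements
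\[
(f_j\gamma)^q=f_j\cdot\gamma(f_j)\cdots\gamma^{q-1}(f_j)\cdot\gamma^q=\Nm_q(f_j)\,\gamma^q,
\]
where $\gamma(f)=\gamma f\gamma^{-1}$. Killing $\gamma^q$ turns $F\rtimes\langle\gamma\rangle$ into $F(q)\rtimes\ZZ/q$, where $F(q)$ is the free pro-$p$ group on the $\gamma^i(y_l)$ with $0\leq i<q$. In this quotient $\Nm_q(f_j)$ commutes with $f_j\gamma$, so its normal closure in $F(q)$ is already stable under $\gamma$. We conclude that
\begin{equation}\label{eq:presentation}
N_n=F(q)\big/\bigl\langle\!\bigl\langle\,\gamma^i(r_l),\ \Nm_q(f_j)\ :\ 0\leq i<q,\ 1\leq l\leq d,\ 1\leq j\leq m\,\bigr\rangle\!\bigr\rangle .
\end{equation}

\begin{proposition}\label{prop:presentation}
Let $c\geq 2$ and let $N$ be strongly $(c-1)$-free. Then the filtered algebras $\sA(q)=\cga{N_n}/\Fil^{c+1}$ form a system as in Definition~\ref{def:system}.
\end{proposition}
\begin{proof}
Let $\widetilde{V}$ be the free $\Omega$-module with basis $\varepsilon_1,\dots,\varepsilon_a$, where $\varepsilon_l$ has the degree of $y_l$. Let $V$ be its part of degree at most $c$, and form $\sF$ as in \S\ref{subsec:free}. The Magnus isomorphism $\gamma^i(y_l)\mapsto 1+\gamma^i\varepsilon_l$ identifies $\cga{F(q)}$ with the completion of $\Tens(\widetilde{V}/T^q\widetilde{V})$, which we filter by degree. The map $\cga{F(q)}\to\cga{N_n}$ is filtered and surjective on the associated graded algebras. So it maps $\Fil^k$ onto $\Fil^k$, for every $k$.

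In the limit over $q$, the Magnus maps give a $\gamma$-equivariant homomorphism $F\to 1+\Fil^1\sF$. Through it we regard the $r_l$ and the $f_j$ as elements of $\sF$. By~\eqref{eq:presentation},
\[
\sA(q)=\sF(q)\big/\bigl(P,\ \Nm_q(f_1)-1,\dots,\Nm_q(f_m)-1\bigr),\qquad\text{ where }P=\sum_{l=1}^d\Omega\,(r_l-1),
\]
as filtered algebras. It remains to prove that $P\subseteq\sF_c$.

Suppose that the lowest non-zero homogeneous component $u$ of some $r_l-1$ has degree $k<c$. Then $u$ maps to zero in $U(N_n)_k$ for all $n$. Let $u'$ be the non-zero component of $u$ of least tensor length, say $\ell$. By assumption, $V_j\to W_j(N)=\varprojlim W_{n,j}(N)$ is bijective for $j<c$. Since completed tensor products commute with inverse limits, $u'$ has non-zero image in $W(U(N_n))^{\otimes\ell}$ for large $n$. But $U(N_n)$ is $(c-1)$-free for large $n$, so in degree $k$ this tensor power equals $U(N_n)_+^\ell/U(N_n)_+^{\ell+1}$. Hence $u$ has non-zero image in $U(N_n)$, a contradiction.
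\end{proof}

\subsection{Freeness over a fixed finite extension}\label{subsec:virtual}
\begin{theorem}\label{thm:free}
For every $c\geq 1$ there is an open subgroup $N\subseteq G$ such that $U(N_n)$ is $c$-free for all $n\gg0$.
\end{theorem}
\begin{proof}
For $c=1$ take $N=G$. Let $c\geq 2$. By induction and by Lemma~\ref{lemma:torsion}, there is a strongly $(c-1)$-free subgroup $N$. Proposition~\ref{prop:presentation} allows us to apply Proposition~\ref{prop:elimination}-\ref{pt:tor} to the algebras $\cga{N_n}/\Fil^{c+1}$. We obtain $n_2\geq n_1$ such that
\begin{equation}\label{eq:tor_vanishes}
\Tor_2^{U(N_n)}\bigl(U(N_{n_2}),U(N_{n_2})\bigr)_k=0\qquad\text{ for all }k\leq c\text{ and }n\gg 0.
\end{equation}
Let $N'$ be the kernel of the map from $N$ to the finite group $G_{n_2}/D_{c+1}(G_{n_2})$. It is open and normal in $N$, and it contains $G\cap E_n$ for $n\geq n_2$.

Recall that $N_n\cap D_j(G_n)$ maps onto $N_{n_2}\cap D_j(G_{n_2})$ for all $j$. Hence, for $k\leq c$, the space $L(N'_n)_k$ is the kernel of the surjection $L(N_n)_k\to L(N_{n_2})_k$. So the restricted enveloping algebra of $L(N_n)/L(N'_n)$ agrees with $U(N_{n_2})$ in degrees at most $c$, as a quotient of $U(N_n)$. By~\eqref{eq:tor_vanishes} and Lemma~\ref{lemma:subgroups}-\ref{pt:criterion}, the algebra $U(N'_n)$ is $c$-free for all $n\gg 0$.
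\end{proof}

\section{Non-abelian Iwasawa formul\ae}\label{sec:formulae}
\subsection{The formula for the Hilbert series}\label{subsec:formula}
We keep our Iwasawa datum, and we define $c_{m,n}$, $a_{m,n}$ and $H_n(t)=h_{U(G_n)}(t)$ as in the Introduction. Let $\delta$ be the rank of $G/\Phi(G)$ over $\cga{\Gamma}$. By Proposition~\ref{prop:arithmetic}, the results below apply to every $\ZZ_p$-extension of a number field, where $G/\Phi(G)=X/pX$.

\begin{theorem}\label{thm:formula}
There are unique power series $\mu(t)=\sum_{k\geq1}\mu_kt^k$ and $\nu(t)=1+\sum_{k\geq 1}\nu_kt^k$ with integer coefficients such that, for every $c\geq 1$,
\[
\frac{1}{H_n(t)}\equiv\nu(t)-\mu(t)\,p^n\pmod{t^{c+1}}\qquad\text{ for all }n\gg 0.
\]
Moreover $\mu_1=\delta$, and $\mu(t)=0$ if $\delta=0$.
\end{theorem}
\begin{proof}
Fix $c$. By Theorem~\ref{thm:free} and Lemma~\ref{lemma:torsion} there is a strongly $c$-free subgroup $N$. Apply Propositions~\ref{prop:presentation} and~\ref{prop:elimination}-\ref{pt:series} with $c+1$ in place of $c$. Together with~\eqref{eq:b}, they give
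\[
\frac{1}{H_n(t)}\equiv\frac{1+e(t)-p^{n-n_1}v(t)}{b(t)}\pmod{t^{c+1}}\qquad\text{ for all }n\gg 0,
\]
where $b,e,v\in\ZZ[t]$ do not depend on $n$, and $b(0)=1$. So the coefficient of $t^k$ in $1/H_n(t)$ is eventually of the form $\nu_k-\mu_kp^n$, with $\nu_k\in\ZZ$ and $\mu_k\in\QQ$. These numbers are unique, hence independent of $c$.

To see that the $\mu_k$ are integers, replace $N$ by the intersection of its finitely many $\GG$-conjugates. Then $N$ is normal in $\GG$ and still $c$-free, and we use Notation~\ref{notation} for this new subgroup. Put $M=N/\Phi(N)$ and let $M^k$ be the image of $N^{(k)}$. These are $\GG/N$-modules, finitely generated over $\Omega$. By~\eqref{eq:presentation}, $N_n/\Phi(N_n)$ is the quotient of $M/T^qM$ by a subspace of bounded dimension. Lemma~\ref{lemma:subgroups}-\ref{pt:frattini} therefore gives
\[
\dim W_{n,k}(N)=p^{n-n_1}\rk_\Omega(M^k/M^{k+1})+O(1)\qquad\text{ for }k\leq c.
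\]
Let $\gamma_0\in\GG$ lift a generator of $\Gamma$. The group $\GG/N$ is an extension of $\Gamma$ by a finite group, so the images of $\langle\gamma_0\rangle$ and $\langle\gamma\rangle$ in it share an open subgroup. Hence $\rk_\Omega(M^k/M^{k+1})=p^{n_1}m_k$, where $m_k\in\ZZ$ is the rank over $\cga{\langle\gamma_0\rangle}$. By~\eqref{eq:free_series} and~\eqref{eq:b},
\[
b(t)\,\mu(t)\equiv\sum_{k=1}^cm_kt^k\pmod{t^{c+1}},
\]
and thus $\mu(t)\in\ZZ[\![t]\!]$. Taking $c=1$ and $N=G$ gives $\mu_1=\delta$. If $\delta=0$, then $c_{1,n}$ is bounded. So is every $c_{m,n}\leq c_{1,n}^m$, which forces $\mu(t)=0$.
\end{proof}

\begin{corollary}\label{cor:polynomial}
For every $m\geq 1$ there are polynomials $C_m\in\ZZ[x]$ and $A_m\in\QQ[x]$, of degree at most $m$, such that
\[
c_{m,n}=C_m(p^n)\qquad\text{ and }\qquad a_{m,n}=A_m(p^n)\qquad\text{ for all }n\gg 0 .
\]
Their coefficients of $x^m$ are $\delta^m$ and $\delta^m/m$. In particular, $\lvert G_n/D_{m+1}(G_n)\rvert=p^{P_m(p^n)}$ for all $n\gg 0$, where $P_m=A_1+\dots+A_m$.
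\end{corollary}
\begin{proof}
Let $C_m(x)$ be the coefficient of $t^m$ in $(\nu(t)-x\mu(t))^{-1}$. Since $\mu(t)\equiv\delta t\pmod{t^2}$, it has the stated shape. Similarly, the coefficient of $t^m$ in $\log H_n(t)$ is eventually a polynomial in $p^n$ of degree at most $m$, with coefficient $\delta^m/m$ in degree $m$. By~\eqref{eq:jennings}, it is the sum of $a_{m,n}$ and of a fixed rational linear combination of the $a_{j,n}$ with $j<m$. The statement on $a_{m,n}$ follows by induction on $m$.
\end{proof}

\begin{remark}\label{rmk:ray}
The top coefficients in Corollary~\ref{cor:polynomial} recover~\eqref{eq:ray}, which is~\cite[Theorems~1.1 and~1.4]{Ray26}. The next term is also easy to describe. For large $n$, the number of generators of $G_n$ is $d_n=\delta p^n-\nu_1$. The number of its independent quadratic relations is $d_n^2-c_{2,n}=\nu_2-\mu_2p^n$, so it obeys an Iwasawa formula of its own. For $m\geq 2$ we obtain
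\[
c_{m,n}=d_n^m-(m-1)(\nu_2-\mu_2p^n)\,d_n^{m-2}+O\bigl(p^{(m-2)n}\bigr).
\]
This confirms the expectation, expressed in the introduction of~\cite{Ray26}, that only the quadratic relations affect the term of size $p^{(m-1)n}$.
\end{remark}

\subsection{The exponential growth rate}\label{subsec:growth}
Recall that $\rho(G_n)$ is the inverse of the radius of convergence of $H_n(t)$. We use the Golod--Shafarevich inequality in the following weighted form (see~\cite[\S\S2--3]{Ers12}). Consider a finite presentation of a pro-$p$ group $H$ whose generators have positive integral degrees, counted by the polynomial $w(t)$. Let $h(t)$ be the Hilbert series of $\cga{H}$ for the resulting filtration. If there are $R$ relators, all of degree greater than $c$, then
\begin{equation}\label{eq:GS}
\bigl(1-w(t)+Rt^{c+1}\bigr)h(t)\geq 1\qquad\text{ for all $0<t<1$ at which $h(t)$ converges.}
\end{equation}

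Suppose that $\delta>0$. Then $\mu(t)/\nu(t)=\delta t+\cdots$ has an inverse $\psi(x)\in x\QQ[\![x]\!]$ under composition. Define rational numbers $\kappa_j$ by
\[
\frac{1}{\psi(x)}=\frac{\delta}{x}+\kappa_0+\kappa_1x+\kappa_2x^2+\cdots,\qquad\text{ so that }\quad\kappa_0=\frac{\mu_2}{\delta}-\nu_1.
\]

\begin{theorem}\label{thm:growth}
If $\delta>0$, then for every $r\geq 0$ we have
\[
\rho(G_n)=\delta p^n+\kappa_0+\kappa_1p^{-n}+\dots+\kappa_rp^{-rn}+O\bigl(p^{-(r+1)n}\bigr).
\]
In particular, if $d_n$ is the number of generators of $G_n$, then $\rho(G_n)-d_n$ tends to $\mu_2/\delta$.
\end{theorem}
\begin{proof}
Put $c=r+2$ and let $N$ be $c$-free. Write $h_n=h_{U(N_n)}$ and $w_n=w_{U(N_n)}$. By~\eqref{eq:b}, the series $h_n$ has radius of convergence $\tau_n=1/\rho(G_n)$. By Lemma~\ref{lemma:fg}, $w_n$ is a polynomial of bounded degree with coefficients $O(p^n)$. Its linear coefficient is $w_n'(0)=\delta p^n+O(1)$.

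Present $N_n$ on lifts of a homogeneous basis of $W(U(N_n))$. These generators induce the given filtration on $\cga{N_n}$. By~\eqref{eq:presentation} the relation rank of $N_n$ is $O(p^n)$, so $R_n=O(p^n)$ relators suffice on this generating set. For large $n$ they all have degree greater than $c$, because $U(N_n)$ is $c$-free.

At $t=2/w_n'(0)$, the polynomial $1-w_n(t)+R_nt^{c+1}$ is negative for large $n$. So~\eqref{eq:GS} gives $\tau_n=O(p^{-n})$. Letting $t$ increase to $\tau_n$ in~\eqref{eq:GS}, we find $w_n(\tau_n)\leq 1+R_n\tau_n^{c+1}$. On the other hand, $h_n$ is dominated coefficientwise by $1/(1-w_n)$, so $w_n(\tau_n)\geq 1$. Thus
\[
1-w_n(\tau_n)=O(p^{-cn}).
\]
Let $\overline{\mu}$ and $\overline{\nu}$ be the truncations of $\mu$ and $\nu$ in degree $c$. For large $n$, the difference between $1-w_n$ and $b\cdot(\overline{\nu}-p^n\overline{\mu})$ is divisible by $t^{c+1}$, by~\eqref{eq:free_series} and Theorem~\ref{thm:formula}. It has bounded degree and coefficients $O(p^n)$. Evaluating at $\tau_n$, we get
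\[
\overline{\mu}(\tau_n)/\overline{\nu}(\tau_n)=p^{-n}+O\bigl(p^{-(c+1)n}\bigr).
\]
The function $\overline{\mu}/\overline{\nu}$ has an analytic inverse near $0$, whose Taylor series agrees with $\psi$ up to degree $c$. So $\tau_n$ is the value at $p^{-n}$ of the truncation of $\psi$ in degree $c$, up to $O(p^{-(c+1)n})$. Taking reciprocals gives the expansion, with error $O(p^{-(c-1)n})$.
\end{proof}

\subsection{The lower central series}\label{subsec:lower_central}
Write $C^1(H)=H\supseteq C^2(H)\supseteq\cdots$ for the lower central series of a pro-$p$ group or of a Lie ring. We end by showing that Corollary~\ref{cor:polynomial} has no analogue for this series, even when all $G_n^{\mathrm{ab}}$ are finite. The source of the irregularity is a periodic Hilbert--Kunz function, of a kind going back to Kunz and Monsky (see~\cite{Mon83}).

\begin{proposition}\label{prop:lower_central}
Let $p\geq 5$. There is an Iwasawa datum such that every $G_n^{\mathrm{ab}}$ is finite, and such that $\log_p\lvert C^3(G_n)/C^4(G_n)\rvert$ is not given by any polynomial in $p^n$ and $n$ for all large $n$.
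\end{proposition}
\begin{proof}
Let $\gamma$ generate $\Gamma$. Put $\Lambda_j=(\ZZ/p^j)[\![\Gamma]\!]$, $T=\gamma-1$, $h=p+2$ and $q=p^n$. Consider the module
\[
M=\Lambda_2u_1\oplus\Lambda_6u_2\oplus\Lambda_{10}u_3\oplus\Lambda_6v\oplus\Lambda_6v'
\]
and its elements $e=u_1+p^2u_2+p^4u_3$ and $e'=p^3u_2+p^5T^hu_3$. Let $\beta$ be the endomorphism of $M$ with $\beta(v)=e$, $\beta(v')=e'$ and $\beta(u_i)=0$. It satisfies $\beta^2=0$ and $p^6\beta=0$. Let $M_n=M/(\gamma^q-1)M$ and $M'_n=\beta(M_n)$. Extend $\beta$ to a derivation of the free Lie ring $\Lie(M_n)$, and form $\mathfrak{g}_n=\Lie(M_n)\rtimes(\ZZ/p^6)z$, where $z$ acts as $\beta$.

The Lie ring $\mathfrak{g}_n$ is generated by the $\Gamma/\Gamma^q$-orbits of $u_1,u_2,u_3,v,v',z$. It is defined by the orbits of finitely many relations which do not depend on $n$: those giving the orders of the six generators, together with
\[
\gamma(z)=z,\qquad[z,u_i]=0,\qquad[z,v]=e,\qquad[z,v']=e'.
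\]
Let $F\rtimes\langle\gamma\rangle$ be the free pro-$p$ group on $\gamma$ and on these six generators. As $p\geq 5$, the Lazard correspondence~\cite{Laz54} turns these relations into elements of $F/C^4(F)$, which we lift to $F$. Let $\GG$ be the quotient of $F\rtimes\langle\gamma\rangle$ by the lifts, and take $s=1$ and $I_1=\langle\gamma\rangle$. Then $G_n/C^4(G_n)$ corresponds to the finite Lie ring $\mathfrak{g}_n/C^4(\mathfrak{g}_n)$.

For $k\geq 2$, the ideal $C^k(\mathfrak{g}_n)$ is spanned by the Lie monomials of weight at least $k$, where the elements of $M_n$ have weight $1$ and those of $M'_n$ have weight $2$. Therefore
\[
\lvert C^3(G_n)/C^4(G_n)\rvert=\frac{\lvert\wedge^2M_n\rvert\cdot\lvert\Lie^3(M_n/M'_n)\rvert}{\lvert\wedge^2(M_n/M'_n)\rvert\cdot\lvert Y_n\rvert},\qquad\text{ where }Y_n=\operatorname{im}\bigl(\wedge^2M'_n\to\wedge^2M_n\bigr).
\]
In $M/\beta(M)$, eliminate $u_1$ and replace $u_2$ by $u_2+p^2T^hu_3$. Since $1-T^h$ is a unit, this gives $M/\beta(M)\cong\Lambda_3\oplus\Lambda_6^3$. So $M_n$ and $M_n/M'_n$ are direct sums of $q$ copies of fixed finite groups. Hence the logarithm of each factor other than $\lvert Y_n\rvert$ is a polynomial in $q$.

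The same construction applies to $(M\oplus M,\beta\oplus\beta)$. There $Y_n$ is replaced by $Y_n\oplus Y_n\oplus S_n$, where $S_n$ is the image of $M'_n\otimes M'_n$ in $M_n\otimes M_n$. If $\log_p\lvert S_n\rvert$ is not eventually polynomial in $p^n$ and $n$, then one of the two data has the required property.

The group $S_n$ is generated by $e\otimes e$, $e'\otimes e$, $e\otimes e'$ and $e'\otimes e'$ over $R=\ZZ_p[(\Gamma/\Gamma^q)^2]$. Their components along $u_i\otimes u_j$ vanish for $i\neq j$. They lie in the free $R/p^2$-module with basis $u_1\otimes u_1$, $p^4u_2\otimes u_2$, $p^8u_3\otimes u_3$, where they have coordinates
\[
(1,1,1),\qquad p\,(0,1,x^h),\qquad p\,(0,1,y^h),\qquad 0 ,
\]
with $x=T\otimes 1$ and $y=1\otimes T$. Consequently
\[
\log_p\lvert S_n\rvert=4q^2-\dim\Fp[x,y]/(x^q,y^q,x^h-y^h).
\]
Write $q=ah+r$ with $0\leq r<h$. Over $\Fp[x^h]$, the module $\Fp[x]/(x^q)$ is the sum of $r$ cyclic modules of length $a+1$ and of $h-r$ cyclic modules of length $a$. So the last dimension is $h^2a+r^2=hq-r(h-r)$. The term $r(h-r)$ is periodic in $n$, and takes the distinct values $h-1$ and $2(h-2)$ infinitely often. As a bounded polynomial in $p^n$ and $n$ is constant, this concludes the proof.
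\end{proof}

\begin{remark}\label{rmk:ozaki}
The lower central series is the one considered by Ozaki in~\cite{Oza07}. Proposition~\ref{prop:lower_central} shows that his formul\ae\ cannot be extended to $\mu_\iw>0$ using only the finite presentation of $\GG$ and the finiteness of the class numbers of the layers. It does not provide an arithmetic counterexample, because we have not realized these data over a number field. For the Zassenhaus filtration, Theorem~\ref{thm:formula} shows that the finite presentation of $\GG$ is enough.
\end{remark}

\end{document}
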